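\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Endc}{\operatorname{End}_c}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Clm}[Th]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Enumerable subspaces modulo finite dimension]
{Automorphisms of the lattice of enumerable subspaces
modulo finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_\infty$ be the computable vector space of dimension $\aleph_0$
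over a computable field, and let $\cL^*(V_\infty)$ be the lattice of
its computably enumerable subspaces modulo finite dimension. We prove
that every automorphism of $\cL^*(V_\infty)$ is induced by a computable
semi-linear transformation with finite-dimensional kernel and cokernel.
This confirms a conjecture of Ash. We also show that the lattice is
bi-interpretable with arithmetic using parameters, and we describe its
$\varnothing$-definable relations. It follows that two such lattices
are elementarily equivalent if and only if their fields are computably
isomorphic.
\end{abstract}

\maketitle

This paper asks which symmetries a lattice of subspaces acquires when
finite-dimensional differences are disregarded.

Let $V_\infty$ be the computable vector space of dimension $\aleph_0$
over a computable field $F$. Its computably enumerable (c.e.) subspaces
form a modular lattice $\cL(V_\infty)$, introduced by Metakides and
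Nerode \cite{MN}. Identifying subspaces which differ by a finite
dimension gives the lattice $\cL^*(V_\infty)$.

For the first lattice the automorphisms are known. Starting from the
Fundamental Theorem of Projective Geometry, Guichard \cite{Gu} proved
that each of them is induced by a computable semi-linear bijection of
$V_\infty$. This method does not reach the second lattice. All
one-dimensional subspaces vanish there, and no atoms are left to serve
as points. Nor does the analogy with sets suggest rigidity: by a theorem
of Lachlan, the lattice of c.e.\ sets modulo finite sets has
$2^{\aleph_0}$ automorphisms (see \cite[Chapter XV]{So}).

Nevertheless, Ash made the following conjecture, recorded in \cite{Gu}:

\medskip
\qquad\parbox{10cm}{\it every automorphism of $\cL^*(V_\infty)$ is
induced by a computable semi-linear transformation whose kernel and
cokernel are finite-dimensional.}\hfill$(*)$
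\medskip

\noindent
The conjecture is discussed in the survey \cite{DH2}, and some orbits of
$\Aut\cL^*(V_\infty)$ are studied in \cite{DH1}. To our knowledge it has
remained open, and so has the question of how many automorphisms there
are. We prove $(*)$ for every computable field (Theorem \ref{Ash}).

Our starting point is Tolstykh's work \cite{To} on infinite-dimensional
classical groups. There the fact that an infinite-dimensional space
contains copies of itself is used in two ways. It makes the endomorphism
ring interpretable in the lattice of subspaces \cite[Section 9]{To}. It
also makes a linear group reappear inside its own projective image, so
that nothing is lost in the quotient \cite[Section 8]{To}. A basis is
then recovered, and with it the full logical strength of the structure.
We follow this plan for a much coarser quotient, in which operators of
finite rank are discarded instead of scalars. The main difficulty is
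that an abstract isomorphism need not, a priori, respect the copy of the
ring inside its quotient.

The argument has three parts. In the first (Section \ref{Ring}) we
reconstruct in $\cL^*(V_\infty)$ the ring $Q$ of computable operators
modulo operators of finite rank. This is von Neumann's coordinatization
\cite{vN}, adapted to a lattice that is not complemented.

The second part (Sections \ref{Shift}--\ref{Iso}) is the core. We show
that every isomorphism between two such rings is induced by a map of the
underlying spaces (Theorem \ref{Rings}). Conjecture $(*)$ follows. In
particular, $\Aut\cL^*(V_\infty)$ is countable and preserves dependence
degrees. The proof also works without effectivity assumptions, for all
subspaces and all operators of a space of dimension $\aleph_0$ (Theorem
\ref{Classical}). In that form it is a linear counterpart of the
description of the automorphisms of the infinite symmetric group modulo
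finitary permutations \cite{ACM,Tr}. It contrasts with the Calkin
algebra, for which the existence of outer automorphisms is independent
of ZFC \cite{PW,Fa}.

In the third part (Sections \ref{Basis}--\ref{Def}) we measure the
logical strength of the lattice. Undecidability results for these
lattices go back to Nerode and Smith \cite{NS}. We prove that
$\cL^*(V_\infty)$ is bi-interpretable with arithmetic using parameters
(Theorem \ref{Biint}). Together with $(*)$ this describes its
$\varnothing$-definable relations (Theorem \ref{Definable}). It also
shows that, for spaces $V_\infty$ and $V'_\infty$ over computable fields
$F$ and $F'$, the lattices $\cL^*(V_\infty)$ and $\cL^*(V'_\infty)$ are
elementarily equivalent exactly when $F$ and $F'$ are computably
isomorphic (Theorem \ref{Equiv}).

Non-commutative division rings and uncountable dimensions are not
treated here. Section \ref{Basic} collects notation and three elementary
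lemmas.

\setcounter{section}{-1}
\section{Basic concepts and notation}\label{Basic}

Let $F$ and $F'$ be computable fields, finite or infinite. A {\it space}
is a computable vector space with an infinite computable basis. Linear
dependence in a space is decidable, and any two spaces over the same
field are computably isomorphic. We realize $V_\infty$ as $W=F[t]$ and
put $W'=F'[t]$. The {\it shifts} $S$ and $S'$ are the multiplications by
$t$ on $W$ and $W'$. The letter $E$, possibly with indices, always
denotes a finite-dimensional subspace.

An {\it operator} is a computable linear map between spaces. The
following facts are standard \cite{MN}.
\begin{itemize}
\item The c.e.\ subspaces are the ranges of operators defined on $W$.
Those of infinite dimension are the ranges of injective operators.
\item A linear map with a c.e.\ graph is an operator. In particular, the
projections of a decomposition into c.e.\ summands are operators.
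\item Every finite-dimensional subspace has a c.e.\ complement.
\item If $Z$ is c.e.\ and $a$ is an operator, then $Z\cap\ker a$ has a
c.e.\ complement in $Z$. To find it, enumerate $Z$ and keep each vector
whose image is independent of the images of those already kept.
\end{itemize}

Write $Z_1\subseteq^*Z_2$ if $Z_1\subseteq Z_2+E$ for some $E$, and
$Z_1=^*Z_2$ if this holds in both directions. The relation $=^*$ is a
congruence on the lattice of c.e.\ subspaces of a space $V$. The
quotient is $\cL^*(V)$, and $[Z]$ is the class of $Z$.

An additive map $h$ is {\it semi-linear} if
$h(\lambda v)=\varphi(\lambda)h(v)$ for a field isomorphism $\varphi$.
It is {\it Fredholm} if its kernel and cokernel are finite-dimensional.
In that case
$$
\ind h=\dim\ker h-\dim\operatorname{coker}h .
$$
The index is additive under composition. For maps with the same
$\varphi$ we write $h_1\equiv h_2$ if $h_1-h_2$ has finite rank.
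Congruent Fredholm maps have the same index.

A computable semi-linear Fredholm map $h:V\to V'$ has a computable
{\it quasi-inverse} $h^-$, with $h^-h\equiv1$ and $hh^-\equiv1$: invert
$h$ on a c.e.\ complement of its kernel, and extend by zero on a
complement of its range. So $h$ induces an isomorphism
$$
h_*:\cL^*(V)\to\cL^*(V'),\qquad [Z]\mapsto[hZ].
$$

Let $\Endc W$ be the ring of operators on $W$, and let $Q(W)$ be its
quotient by $\equiv$. The units of $Q(W)$ are the classes of Fredholm
operators. We often use the same letter for an operator and its class.

\begin{Lem}\label{Ranges}
For $a,b\in\Endc W$ we have $\ran a\subseteq^*\ran b$ if and only if
$a\equiv bc$ for some $c\in\Endc W$. Hence a ring isomorphism
$\alpha:Q(W)\to Q(W')$ induces a lattice isomorphism
$\alpha_*:[\ran a]\mapsto[\ran\alpha(a)]$, and
$\alpha_*[aZ]=\alpha(a)\,\alpha_*[Z]$.
\end{Lem}

\begin{proof}
Let $\ran a\subseteq\ran b+E$. For each $n$ search for $w_n$ with
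$a(t^n)-bw_n\in E$, and put $c(t^n)=w_n$. Then $a\equiv bc$. The
converse is clear. The remaining statements follow because every c.e.\
subspace is a range.
\end{proof}

\begin{Lem}\label{Scalars}
Let $h:W\to W$ be a computable semi-linear map of infinite rank such
that $hZ\subseteq^*Z$ for every c.e.\ $Z$. Then $h$ is linear and
congruent to a scalar. In particular, the centre of $Q(W)$ is $F$.
\end{Lem}

\begin{proof}
Suppose that for every $E$ there is $v$ such that $v,hv$ are independent
over $E$. A search then produces a computable sequence $(v_n)$ with
$v_0,hv_0,v_1,hv_1,\dots$ independent. The span $Z$ of the $v_n$
violates the hypothesis.

So there is $E$ for which no such $v$ exists. Let $C$ be a complement of
$E$, and let $\bar h:C\to C$ be $h$ followed by the projection along
$E$. Then $\bar hv\in Fv$ for all $v\in C$. By additivity the factor is
the same for any two independent vectors, so $\bar h$ is a scalar
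$\lambda$. Since $h$ has infinite rank, $\lambda\ne0$. Hence $h$ is
linear and $h\equiv\lambda$.

Finally, if $h$ is central in $Q(W)$, then
$h(\ran a)=^*\ran(ah)\subseteq\ran a$ for every $a$.
\end{proof}

Thus every ring isomorphism $Q(W)\to Q(W')$ restricts to a field
isomorphism $\varphi:F\to F'$. We do not yet know that $\varphi$ is
computable.

\begin{Lem}\label{Irred}
If $Z$ is any subspace of $W$ with $SZ\subseteq^*Z$, then $Z$ has finite
dimension or finite codimension.
\end{Lem}

\begin{proof}
Let $SZ\subseteq Z+E$, where the elements of $E$ have degree at most
$d$. If $Z$ contains a polynomial of degree $n\ge d$, then it contains
one of degree $n+1$. So an infinite-dimensional $Z$ contains polynomials
of all large degrees.
\end{proof}

\section{The reconstruction of the ring}\label{Ring}

Let $V=W^3$. Write its elements as $w_1e_1+w_2e_2+w_3e_3$, and put
$A_i=We_i$. For $i\ne j$ and $a,b\in\Endc W$ let
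$$
\Gamma_{ij}(a)=\{we_i-(aw)e_j: w\in W\},\qquad
R_{ij}(a,b)=\{(aw)e_i+(bw)e_j: w\in W\}.
$$
For $\bar a=(a_1,\dots,a_6)$ put
$$
\Pi(\bar a)=R_{12}(a_1,a_2)+
\bigl((A_1+R_{23}(a_3,a_4))\cap(A_2+R_{13}(a_5,a_6))\bigr).
$$
The classes of these subspaces depend only on the classes of the
operators. We use the same notation in $V'=(W')^3$.

\begin{Th}\label{Coord}
{\rm(a)} The ring $Q(W)$ is interpretable with parameters in $\cL^*(V)$,
so that $\bar a\mapsto[\Pi(\bar a)]$ is a definable map of $Q(W)^6$ onto
$\cL^*(V)$.

{\rm(b)} Let $\Phi:\cL^*(V)\to\cL^*(V')$ be an isomorphism. There are a
Fredholm operator $\delta$ on $V'$ and a ring isomorphism
$\alpha:Q(W)\to Q(W')$ such that
$\Phi[\Pi(\bar a)]=\delta_*[\Pi(\alpha\bar a)]$ for all $\bar a$.
\end{Th}

\begin{Clm}\label{Graphs}
The map $a\mapsto[\Gamma_{ij}(a)]$ is a bijection of $Q(W)$ onto the set
of complements of $[A_j]$ in $[A_i+A_j]$.
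\end{Clm}

\begin{proof}
Clearly $[\Gamma_{ij}(a)]$ is such a complement, and
$\Gamma_{ij}(a)=^*\Gamma_{ij}(b)$ if and only if $a\equiv b$.

Let $[Z]$ be any such complement. Intersect $Z$ with $A_i+A_j$, pass to
a c.e.\ complement of the finite-dimensional subspace $Z\cap A_j$, and
add finitely many vectors. Without changing $[Z]$ we obtain
$Z\oplus A_j=A_i+A_j$. Then $Z=\Gamma_{ij}(a)$ for a linear map $a$ with
a c.e.\ graph.
\end{proof}

\begin{Clm}\label{Onto}
Every c.e.\ subspace $Z$ of $V$ has the form $\Pi(\bar a)$.
\end{Clm}

\begin{proof}
Write $Z=Z_1\oplus Z_2$, where $Z_1=Z\cap(A_1+A_2)$ and $Z_2$ is c.e.
Since $Z_2\cap(A_1+A_2)=0$, we have $Z_2=(Z_2+A_1)\cap(Z_2+A_2)$. Now
$Z_2+A_1$ is the sum of $A_1$ and a c.e.\ subspace of $A_2+A_3$, and
similarly for $Z_2+A_2$. Every c.e.\ subspace of $A_i+A_j$ has the form
$R_{ij}(a,b)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Coord}]
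(a) Take as parameters the classes of
\begin{equation}\label{frame}
A_1,\quad A_2,\quad A_3,\quad \Gamma_{12}(1),\quad \Gamma_{23}(1),
\end{equation}
and represent $a\in Q(W)$ by $[\Gamma_{12}(a)]$. By Claim \ref{Graphs}
these representatives form a definable set. For $\{i,j,k\}=\{1,2,3\}$
let
$$
G_k(a,b)=(\Gamma_{ki}(a)+A_j)\cap(\Gamma_{kj}(b)+A_i)
=\{we_k-(aw)e_i-(bw)e_j: w\in W\},
$$
where $i<j$. Direct computation gives
\begin{align}
\Gamma_{ik}(ba)&=(\Gamma_{ij}(a)+\Gamma_{jk}(b))\cap(A_i+A_k)
\quad\text{for all distinct }i,j,k,\label{mult}\\
\Gamma_{12}(a+b)&=(G_1(a,1)+\Gamma_{32}(b))\cap(A_1+A_2),\label{add}\\
R_{ij}(a,b)&=(G_k(a,b)+A_k)\cap(A_i+A_j)\quad\text{for }i<j.\label{rng}
\end{align}
Note that $\Gamma_{ji}(1)=\Gamma_{ij}(1)$. So \eqref{mult} expresses all
$\Gamma_{ij}(1)$ through the parameters. Applied with one factor equal
to $1$, it then expresses every $\Gamma_{ij}(a)$ through
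$\Gamma_{12}(a)$ and the parameters. Hence the ring operations and $\Pi$
are given by fixed lattice polynomials. Surjectivity is Claim
\ref{Onto}.

(b) Choose injective operators $z_i:W'\to V'$ with
$[\ran z_i]=\Phi[A_i]$. These three classes are independent and their
join is $[V']$, so $z=(z_1,z_2,z_3)$ is a Fredholm operator on $V'$. The
isomorphism $z_*^{-1}\Phi$ preserves the three axes.

By Claim \ref{Graphs} it sends $[\Gamma_{12}(1)]$ and $[\Gamma_{23}(1)]$
to some $[\Gamma_{12}(a)]$ and $[\Gamma_{23}(b)]$. The first is also a
complement of $[A_1]$ in $[A_1+A_2]$, so $a$ is Fredholm. Likewise $b$
is Fredholm. Put $\delta=z\circ\operatorname{diag}(1,a,ba)$. Then
$\delta_*^{-1}\Phi$ preserves all five parameters \eqref{frame}. It
therefore induces an isomorphism $\alpha$ of the interpreted rings, and
it commutes with $\Pi$.
\end{proof}

\section{Recovering the shift}\label{Shift}

\begin{Prop}\label{ShiftProp}
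Let $\alpha:Q(W)\to Q(W')$ be a ring isomorphism. There is a Fredholm
operator $u$ on $W'$ such that $u^-\alpha(S)u\equiv S'$.
\end{Prop}

\begin{proof}
Let $T$ be an operator representing $\alpha(S)$, and regard $W'$ as a
module over $F'[T]$. By Lemmas \ref{Ranges} and \ref{Irred}, every c.e.\
submodule has finite dimension or finite codimension.

Suppose some $v\in W'$ is not a torsion element. Then
$u:f(t)\mapsto f(T)v$ is an injective operator whose range is an
infinite-dimensional c.e.\ submodule. So $u$ is Fredholm. Since
$Tu=uS'$, we are done.

It remains to show that $W'$ is not a torsion module. Suppose it is.
Then it is the direct sum of its primary components
$W'_q=\bigcup_m\ker q(T)^m$, where $q$ runs over the monic irreducible
polynomials. Each component is c.e.

{\it I. All components are finite-dimensional.} Then infinitely many of
them are non-zero. The minimal polynomial of a vector is computable. So
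a search gives a computable sequence of non-zero vectors
$v_0,v_1,\dots$ with pairwise coprime minimal polynomials. The submodule
generated by $v_0,v_2,v_4,\dots$ is c.e., and both its dimension and its
codimension are infinite. This is a contradiction.

{\it II. Some component $W'_q$ is infinite-dimensional.} Then it has
finite codimension. Choose $n>\deg q$ not divisible by the
characteristic. The binomial series for $(1+X)^{1/n}$ has coefficients
in $\Z[1/n]$, and $q(T)$ is locally nilpotent on $W'_q$. So
$$
r=\sum_{m\ge0}\binom{1/n}{m}q(T)^m
$$
is a computable linear map on $W'_q$. Extend it by zero on a complement.
Then $r^n\equiv1+q(T)$.

Apply $\alpha^{-1}$. We find that $1+q_0(S)$ is an $n$-th power in
$Q(W)$, where $q_0\in F[X]$ has the same degree as $q$. But $1+q_0(S)$
is Fredholm of index $-\deg q$, and this is not divisible by $n$. Again
we have a contradiction.
\end{proof}

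\section{Overcoming the finite rank}\label{Main}

\begin{Th}\label{Rings}
Let $\alpha:Q(W)\to Q(W')$ be a ring isomorphism. There is a computable
semi-linear Fredholm map $h:W\to W'$ such that $\alpha(a)=hah^-$ for all
$a\in Q(W)$.
\end{Th}

A vector cannot be seen in $Q(W)$, but an infinite sequence of copies of
it can. We therefore work with the space $W[y]$ of polynomials in $y$
with coefficients in $W$. Multiplication by $y$ is denoted by $y$, and
$W$ is the subspace of constants. Degrees of elements of $W[y]$ are
degrees in $y$.

Call an operator $X:W\to W[y]$ {\it almost Toeplitz} if $XS\equiv yX$. A
{\it bound} for $X$ is a number $d\ge0$ such that every element of
$\ran(XS-yX)$ has degree at most $d$. The next lemma is an algebraic
form of the familiar symbol of a Toeplitz operator.

\begin{Lem}\label{Symbol}
Let $X$ be almost Toeplitz with bound $d$.

{\rm(a)} For $k\in\Z$, the coefficient of $y^{n+k}$ in $X(t^n)$ is the
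same for all $n\ge0$ with $n+k\ge d$. Denote it by $c_k(X)\in W$. The
map $c_k$ is linear and vanishes on operators of finite rank.

{\rm(b)} There are $C$ and $E$ such that every $X(t^n)$ has degree at
most $n+C$ and has all its coefficients in $E$. If $c_k(X)=0$ for all
$k$, then $X$ has finite rank.

{\rm(c)} Let $D$ be an operator on $W[y]$ such that $Dy\equiv yD$ and
$D|_W\equiv b$, where $b\in\Endc W$. There is $E_D$, depending on $D$
and $b$ but not on $X$ or $k$, such that
$$
c_k(DX)-b\,c_k(X)\in E_D .
$$
\end{Lem}

\begin{proof}
The difference $X(t^{n+1})-yX(t^n)$ lies in $\ran(XS-yX)$, so it has
degree at most $d$. This gives the first statement of (a). The others
follow because a range of finite dimension has bounded degree.

For (b), let $E$ contain the coefficients of $X(1)$ and of all elements
of $\ran(XS-yX)$, and use induction on $n$. If all $c_k(X)$ vanish, then
every $X(t^n)$ lies in the finite-dimensional space
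$\sum_{m<d}Ey^m$.

For (c), choose $E_D$ so that $E_D[y]$ contains the ranges of $Dy-yD$
and $D|_W-b$. Induction on $m$ gives
$$
D(wy^m)-(bw)y^m\in E_D[y]\qquad(w\in W).
$$
The operator $DX$ is almost Toeplitz. Compare the coefficients of
$y^{n+k}$ in $DX(t^n)$ and $X(t^n)$ for large $n$.
\end{proof}

Fix a computable isomorphism $\theta:W[y]\to W$. For $w\in W$ and
$a\in\Endc W$ define elements $Y,I,J_w,D_a$ of $\Endc W$ by
\begin{gather*}
Y=\theta y\theta^{-1},\qquad I=\theta|_W,\qquad
J_w(f(t))=\theta(wf(y)),\\
D_a\theta\Bigl(\sum w_my^m\Bigr)=\theta\Bigl(\sum(aw_m)y^m\Bigr).
\end{gather*}
The map $w\mapsto J_w$ is linear, and
\begin{equation}\label{rel}
YJ_w=J_wS,\qquad D_aJ_w=J_{aw},\qquad D_aY=YD_a,\qquad D_aI=Ia .
\end{equation}
Thus the space $W$ and the action of $\Endc W$ on it reappear inside
$Q(W)$. Moreover, $(I,Y):W\oplus W\to W$ is a computable bijection, so
there are operators $I^*,Y^*$ with
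\begin{equation}\label{pair}
I^*I=Y^*Y=1,\qquad I^*Y=Y^*I=0,\qquad II^*+YY^*=1 .
\end{equation}

Now let $\alpha$ be as in Theorem \ref{Rings}, and let $\varphi:F\to F'$
be its restriction to the centre. For $a\in\Endc W$ let $a'$ denote an
operator representing $\alpha(a)$. By Proposition \ref{ShiftProp} we may
compose $\alpha$ with an inner automorphism and assume that the shift
$S'$ represents $\alpha(S)$.

By \eqref{pair}, the operator $(I',Y'):W'\oplus W'\to W'$ is Fredholm.
In particular, $\ker Y'$ is finite-dimensional and $\ran Y'$ has
infinite codimension. After a change of finite rank we may therefore
take $Y'$ injective. Changing $\ran I'$ by a finite dimension, we obtain
a c.e.\ subspace $U$ such that
$$
U=^*\ran I',\qquad W'=U\oplus\ran Y' .
$$
Let $\iota$ be an injective operator on $W'$ with range $U$, and define
$$
\Theta:W'[y]\to W',\qquad
\Theta\Bigl(\sum w_my^m\Bigr)=\sum (Y')^m\iota w_m .
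$$
This operator is injective, and $\Theta y=Y'\Theta$. We first show that
it misses only a finite dimension.

\begin{Clm}\label{Wold}
The operator $\Theta$ is Fredholm.
\end{Clm}

\begin{proof}
The c.e.\ subspace $Z'=\ran\Theta$ contains $U$ and is $Y'$-invariant.
Choose a c.e.\ subspace $Z$ with $\alpha_*[Z]=[Z']$. By Lemma
\ref{Ranges} we have $YZ\subseteq Z+E$ for some $E$, and
$\ran I\subseteq^*Z$. We may choose $Z$ so that $\ran I\subseteq Z$.

The space $W$ is the direct sum of the $Y$-invariant subspaces
$\ran J_{t^i}$. Choose $m$ with $E\subseteq\sum_{i<m}\ran J_{t^i}$. Then
$Z+\sum_{i<m}\ran J_{t^i}$ is $Y$-invariant and contains $\ran I$, so it
is all of $W$. Applying $\alpha_*$, we get
$$
W'=^*Z'+\sum_{i<m}\ran J'_{t^i}.
$$

Since $Y'J'_{t^i}\equiv J'_{t^i}S'$, the range of $J'_{t^i}$ lies in the
$F'[Y']$-submodule generated by $J'_{t^i}(1)$ and the finite-dimensional
range of $J'_{t^i}S'-Y'J'_{t^i}$. Hence $W'/Z'$ is a finitely generated
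$F'[Y']$-module. The operator $Y'$ acts surjectively on it, because
$W'=U+\ran Y'$. So the module has no free summand, and it is
finite-dimensional.
\end{proof}

We now transport the images of our operators to $W'[y]$. Put
$$
J^\sharp_w=\Theta^-J'_w:W'\to W'[y],\qquad
D^\sharp_a=\Theta^-D'_a\Theta:W'[y]\to W'[y].
$$
Let $\pi$ be the projection of $W'$ onto $U$ along $\ran Y'$. The
operator $\kappa=\iota^{-1}\pi I'$ is Fredholm, and
$\iota\kappa\equiv I'$. Put $\hat a=\kappa a'\kappa^-$. Then
$a\mapsto\hat a$ also induces a ring isomorphism $Q(W)\to Q(W')$. From
\eqref{rel} we obtain
$$
D'_a\iota\equiv D'_aI'\kappa^-\equiv I'a'\kappa^-\equiv\iota\hat a .
$$
Since $\Theta|_{W'}=\iota$, the relations \eqref{rel} become
$$
yJ^\sharp_w\equiv J^\sharp_wS',\qquad
D^\sharp_aJ^\sharp_w\equiv J^\sharp_{aw},\qquad
D^\sharp_ay\equiv yD^\sharp_a,\qquad
D^\sharp_a|_{W'}\equiv\hat a .
$$
So Lemma \ref{Symbol} applies over $F'$. For $k\in\Z$ define
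$$
g_k:W\to W',\qquad g_k(w)=c_k(J^\sharp_w).
$$
By part (a) of the lemma, $g_k$ is well defined and
$\varphi$-semi-linear. By part (c), for each $a\in\Endc W$ there is
$E_a\subseteq W'$ such that
\begin{equation}\label{twine}
g_k(aw)-\hat a\,g_k(w)\in E_a\qquad\text{for all }w\in W,\ k\in\Z .
\end{equation}

\begin{Clm}\label{Infinite}
Some $g_k$ has infinite rank.
\end{Clm}

\begin{proof}
Suppose not. Let $R$ be the sum of the ranges of finitely many $g_k$.
By \eqref{twine},
$$
\hat IR+\hat YR\subseteq R+E_I+E_Y .
$$
By \eqref{pair}, the operator $(\hat I,\hat Y)$ has a kernel of some
finite dimension $s$. Therefore
$$
2\dim R-s\le\dim R+\dim(E_I+E_Y).
$$
This bounds $\dim R$ independently of the chosen indices. So a single
subspace $R$, of finite dimension $r$, contains the ranges of all the
$g_k$.

The operator $(J_1,J_t,\dots,J_{t^r}):W^{r+1}\to W$ has a computable
left inverse. Hence
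$$
(J^\sharp_1,J^\sharp_t,\dots,J^\sharp_{t^r}):(W')^{r+1}\to W'[y]
$$
has a finite-dimensional kernel. Choose $d,C,E$ as in Lemma
\ref{Symbol}, common to these $r+1$ operators. Each
$J^\sharp_{t^i}(t^n)$ has degree at most $n+C$. Its coefficients at
$y^m$ lie in $R$ for $m\ge d$, and in $E$ for $m<d$.

The tuples of polynomials of degree less than $n$ form a space of
dimension $(r+1)n$. We have just seen that its image has dimension at
most $r(n+C)+d\dim E$. For large $n$ this contradicts the finite
dimension of the kernel.
\end{proof}

Fix $k$ such that $g=g_k$ has infinite rank.

\begin{Clm}
The map $g$ is Fredholm.
\end{Clm}

\begin{proof}
By \eqref{twine} we have $S(\ker g)\subseteq g^{-1}(E_S)$, and
$g^{-1}(E_S)=^*\ker g$. The kernel has infinite codimension, so it is
finite-dimensional by Lemma \ref{Irred}.

Next choose $a$ with $\hat a\equiv S'$. Then \eqref{twine} gives
$S'(\ran g)\subseteq^*\ran g$. By the same lemma, $\ran g$ has finite
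codimension.
\end{proof}

\begin{Clm}\label{Computable}
The maps $\varphi$ and $g$ are computable.
\end{Clm}

\begin{proof}
Fix the two operators $D=D^\sharp_S$ and $J=J^\sharp_1$. Since
$J^\sharp_{t^n}\equiv D^nJ$, we have $g(t^n)=c_k(D^nJ)$. Now
$$
D^nJS'-yD^nJ=D^n(JS'-yJ)+\sum_{i<n}D^i(Dy-yD)D^{n-1-i}J .
$$
The range of this operator lies in $D^nE_1+\sum_{i<n}D^iE_2$, where
$E_1=\ran(JS'-yJ)$ and $E_2=\ran(Dy-yD)$. From fixed bases of $E_1$ and
$E_2$ we can thus compute a bound for $D^nJ$, uniformly in $n$. By Lemma
\ref{Symbol}(a), the sequence $g(t^n)$ is computable.

Let $(\lambda_n)$ be a computable sequence in which each element of $F$
occurs infinitely often, and put $a(t^n)=\lambda_nt^n$. By
\eqref{twine},
$$
\varphi(\lambda_n)g(t^n)-\hat a\,g(t^n)\in E_a .
$$
The subspace $g^{-1}(E_a)$ is finite-dimensional, so $g(t^n)\notin E_a$
for all large $n$. For such $n$, the scalar $\varphi(\lambda_n)$ is the
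only $\mu\in F'$ with $\mu g(t^n)-\hat a\,g(t^n)\in E_a$, and a search
finds it. So $\varphi$ is computable, and hence so is $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rings}]
The map $h=\kappa^-g$ is computable, semi-linear and Fredholm. By
\eqref{twine}, for every $a\in\Endc W$,
$$
ha\equiv\kappa^-\hat a\,g\equiv a'\kappa^-g=a'h .
$$
Hence $a'\equiv hah^-$.
\end{proof}

\section{Isomorphism theorems}\label{Iso}

The case $F=F'$ of the following theorem is Ash's conjecture.

\begin{Th}\label{Ash}
Let $V$ and $V'$ be spaces over computable fields $F$ and $F'$. Every
isomorphism $\Phi:\cL^*(V)\to\cL^*(V')$ has the form $H_*$ for a
computable semi-linear Fredholm map $H:V\to V'$. This map is unique up
to a non-zero scalar factor and a summand of finite rank.
\end{Th}

\begin{proof}
We may take $V=W^3$ and $V'=(W')^3$. Let $\delta$ and $\alpha$ be given
by Theorem \ref{Coord}(b), and let $h$ be given by Theorem \ref{Rings}.
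The map $\tilde h=h\oplus h\oplus h$ preserves the classes of the axes,
and
$$
\tilde hR_{ij}(a,b)=^*R_{ij}(hah^-,hbh^-).
$$
So $\tilde h_*[\Pi(\bar a)]=[\Pi(\alpha\bar a)]$. By Claim \ref{Onto} we
conclude that $\Phi=(\delta\tilde h)_*$.

If $H_1$ and $H_2$ both induce $\Phi$, then $H_2^-H_1$ induces the
identity, and Lemma \ref{Scalars} gives the uniqueness.
\end{proof}

\begin{Cor}
The group $\Aut\cL^*(V_\infty)$ is countable. The index is a
homomorphism of this group onto $\Z$. Its kernel consists of the
automorphisms induced by computable semi-linear bijections.
\end{Cor}

\begin{proof}
There are countably many computable maps. The index is well defined by
the uniqueness in Theorem \ref{Ash}, and $\ind S=-1$. A map of index
zero becomes bijective after a change of finite rank that sends its
kernel onto a complement of its range.
\end{proof}

By Guichard's theorem, this kernel is exactly the group of automorphisms
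that come from $\cL(V_\infty)$.

For a c.e.\ subspace $Z$, let $\Delta(Z)$ be the set of finite tuples
that are linearly dependent over $Z$. Its Turing degree is the {\it
dependence degree} of $Z$.

\begin{Cor}
If an automorphism of $\cL^*(V_\infty)$ sends $[Z_1]$ to $[Z_2]$, then
$Z_1$ and $Z_2$ have the same dependence degree.
\end{Cor}

\begin{proof}
First we check that the degree depends only on the class. Let
$Z^+=Z\oplus E$. Adjoining a basis of $E$ to a tuple reduces
$\Delta(Z^+)$ to $\Delta(Z)$. Conversely, given $v_1,\dots,v_n$, use
$\Delta(Z^+)$ and a search to find a basis of the space of all
$\bar\lambda$ with $\sum\lambda_iv_i\in Z^+$. Compute the $E$-components
of the corresponding sums. The $v_i$ are dependent over $Z$ exactly when
these components are dependent.

Now let $Z_2=^*HZ_1$, with $H$ as in Theorem \ref{Ash}. A tuple is
dependent over $Z_1+\ker H$ exactly when its $H$-image is dependent over
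$HZ_1$. So $\Delta(Z_1)\le_T\Delta(Z_2)$. The inverse automorphism gives
the other reduction.
\end{proof}

\begin{Th}\label{Classical}
Let $V$ and $V'$ be vector spaces of dimension $\aleph_0$ over arbitrary
fields. Every isomorphism between their lattices of all subspaces modulo
finite dimension is induced by a semi-linear Fredholm map $V\to V'$. The
same holds for every isomorphism between their endomorphism rings modulo
the ideals of finite rank.
\end{Th}

\begin{proof}
Repeat the proofs of Theorems \ref{Rings} and \ref{Ash}, allowing all
linear maps and all subspaces. Each search is replaced by an arbitrary
choice. Claim \ref{Computable}, the only step that enumerates the field
for a purpose other than a search, is omitted.
\end{proof}

\section{Recovering a basis}\label{Basis}

Let $V=W^3$, and let $(Z_e)_{e\in\N}$ be the standard enumeration of the
c.e.\ subspaces of $V$.

\begin{Th}\label{Biint}
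With finitely many parameters, $\langle\N;+,\cdot\rangle$ can be
interpreted in $\cL^*(V)$ so that the map $e\mapsto[Z_e]$ is definable.
\end{Th}

Since the relation $Z_e\subseteq^*Z_{e'}$ is arithmetical, this is a
bi-interpretation. To prove the theorem we show that the copy of $W$ in
$Q(W)$ used in Section \ref{Main} is definable.

Identify $W[y]$ with $W$ by means of $\theta$, so that $Y$ becomes $y$.
Let $M$ and $K$ be the operators
$$
M(f(t))=f(t^2),\qquad K\Bigl(\sum w_my^m\Bigr)=\sum w_my^{2m}.
$$
Consider the following subsets of $Q(W)$, definable with parameters:
\begin{align*}
\cJ&=\{X: YX=XS,\ KX=XM\},\\
\cD&=\{X: XY=YX,\ XI\in IQ(W),\ X\cJ\subseteq\cJ\}.
\end{align*}

\begin{Clm}\label{Vectors}
The map $w\mapsto J_w$ is an additive bijection of $W$ onto $\cJ$.
\end{Clm}

\begin{proof}
Clearly $J_w\in\cJ$ and $c_0(J_w)=w$, so the map is injective. Let an
operator $X$ represent an element of $\cJ$. Then $KX(t^n)-X(t^{2n})$ has
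bounded degree. Comparing the coefficients of $y^{2n+j}$ for large $n$,
we get $c_j(X)=0$ for odd $j$ and $c_j(X)=c_{j/2}(X)$ for even $j$. So
$c_j(X)=0$ for all $j\ne0$. By Lemma \ref{Symbol}(b),
$X\equiv J_{c_0(X)}$.
\end{proof}

\begin{Clm}\label{Operators}
For $X\in\cD$ define $a_X:W\to W$ by $XJ_w=J_{a_Xw}$ in $Q(W)$. Then
$X\mapsto a_X$ maps $\cD$ onto $\Endc W$, and $XI=Ia_X$ in $Q(W)$.
\end{Clm}

\begin{proof}
Fix an operator representing $X$. We have $a_Xw=c_0(XJ_w)$, so $a_X$ is
linear. Since
$$
XJ_wS-yXJ_w=(Xy-yX)J_w,
$$
a single bound serves for all the operators $XJ_w$. Hence $a_X$ is
computable. If $XI\equiv Ib$, then Lemma \ref{Symbol}(c) gives
$a_X\equiv b$. Finally, $D_a\in\cD$ and $a_{D_a}=a$ for every
$a\in\Endc W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Biint}]
By Theorem \ref{Coord}(a) and Claims \ref{Vectors} and \ref{Operators},
we can interpret in $\cL^*(V)$ the group $W$, the ring $\Endc W$, and
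the action of the ring on the group. The quotient map
$\Endc W\to Q(W)$ is definable by the equation $XI=Ia$, since $I$ has a
left inverse.

The operators that commute with $S$ are the multiplications by
polynomials. So the ring structure of $W=F[t]$ is definable from the
parameters $S$ and $1$. We now recover the basis $\{t^n\}$, in the
manner of \cite{Ro}. It consists of those non-zero $f$ for which $t-1$
divides $f-1$ and every non-unit divisor of $f$ is divisible by $t$.

Represent $n\in\N$ by $t^n$. Addition of exponents is multiplication in
$W$. Also $t^{mn}=a(t^n)$, where $a$ is the unique operator such that
$a(1)=1$ and $a(tf)=t^ma(f)$ for all $f$. This interprets
$\langle\N;+,\cdot\rangle$.

Let $n\mapsto w_n$ be a computable bijection of $\N$ onto $W$. The
operator $t^n\mapsto w_n$, taken as one more parameter, makes this
bijection definable. Hence the relation `$i$ is an index of a program
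computing $a$' is definable between $\N$ and $\Endc W$.

Now an element $x$ of $\cL^*(V)$ equals $[Z_e]$ if and only if there are
operators $a_1,\dots,a_6$, with indices $i_1,\dots,i_6$, such that
$x=[\Pi(\bar a)]$ and $\Pi(\bar a)=^*Z_e$. The first condition is
definable by Theorem \ref{Coord}(a). The second is an arithmetical
condition on $i_1,\dots,i_6,e$.
\end{proof}

\section{Definability and elementary equivalence}\label{Def}

Call a relation on $\cL^*(V)$ {\it arithmetical} if its preimage under
$e\mapsto[Z_e]$ is arithmetical. We remove the parameters from Theorem
\ref{Biint} by an argument that is standard in the study of degree
structures and goes back to Slaman and Woodin (see \cite{Sl}).

\begin{Th}\label{Definable}
A relation on $\cL^*(V)$ is $\varnothing$-definable if and only if it is
arithmetical and invariant under all computable semi-linear Fredholm
maps of $V$. The lattice $\cL^*(V)$ is a prime model of its theory, and
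this theory is mutually syntactically interpretable with true
arithmetic.
\end{Th}

\begin{proof}
Let $\bar p$ be the parameters of Theorem \ref{Biint}. Call a tuple
$\bar q$ {\it correct} if the same formulae, with $\bar q$ in place of
$\bar p$, define
\begin{itemize}
\item[(1)] a structure $N_{\bar q}$ isomorphic to
$\langle\N;+,\cdot\rangle$;
\item[(2)] a surjection $\nu_{\bar q}:N_{\bar q}\to\cL^*(V)$ such that
$\nu_{\bar q}(e)\le\nu_{\bar q}(e')$ if and only if the arithmetical
formula for $Z_e\subseteq^*Z_{e'}$ holds in $N_{\bar q}$.
\end{itemize}

We claim that correctness is first order. Condition (2) is first order,
and so is the statement that $N_{\bar q}$ is a model of Robinson
arithmetic. For such $\bar q$, consider the tuples that represent the
numerals $0,1,2,\dots$ of $N_{\bar q}$. They form a $\Sigma^0_k$
relation, with $k$ independent of $\bar q$. By Theorem \ref{Biint} and
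the existence of a universal $\Sigma^0_k$ formula, all these relations
are instances of a single formula $\psi(\bar x;\bar z)$. So
$N_{\bar q}$ is standard if and only if it satisfies induction for all
instances of $\psi$. This proves the claim.

Thus arithmetic can be interpreted by quantifying over correct tuples.
The converse interpretation exists because $\subseteq^*$ is
arithmetical.

For correct $\bar q$, the map $\nu_{\bar p}(e)\mapsto\nu_{\bar q}(e)$ is
an automorphism of $\cL^*(V)$. Let $R$ be an arithmetical relation that
is invariant under computable semi-linear Fredholm maps. By Theorem
\ref{Ash}, it is invariant under all automorphisms. So $R(\bar x)$ holds
if and only if $\bar x=\nu_{\bar q}(\bar e)$ for some correct $\bar q$
and some $\bar e$ that satisfies the arithmetical definition of $R$ in
$N_{\bar q}$. Hence $R$ is $\varnothing$-definable. The converse
implication is clear.

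Finally, Theorem \ref{Ash} shows that the orbit of any tuple is
arithmetical. So every orbit is $\varnothing$-definable, and the
countable structure $\cL^*(V)$ is atomic and therefore prime.
\end{proof}

\begin{Th}\label{Equiv}
Let $V$ and $V'$ be spaces over computable fields $F$ and $F'$. The
following conditions are equivalent:

{\rm(a)} $\cL^*(V)$ and $\cL^*(V')$ are elementarily equivalent;

{\rm(b)} $\cL^*(V)$ and $\cL^*(V')$ are isomorphic;

{\rm(c)} $F$ and $F'$ are computably isomorphic.
\end{Th}

\begin{proof}
Prime models of the same complete theory are isomorphic, so (a) implies
(b) by Theorem \ref{Definable}. Given (b), Theorem \ref{Ash} provides a
non-zero computable semi-linear map, and its field isomorphism is
computable. This gives (c). Given (c), apply the isomorphism of fields
to the coordinates in computable bases. The resulting map induces an
isomorphism of the lattices, which gives (a).
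\end{proof}

\end{document}
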